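# On the Encoding Complexity of Network Multicast and the Uncrossing of Disjoint Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** In network coding, an encoding node is a node that combines packets instead of forwarding them. Langberg, Sprintson and Bruck proved in 2006 that $h^3k^2$ encoding nodes suffice to multicast $h$ packets to $k$ terminals in an acyclic network, and that $\Omega(h^2k)$ can be necessary. We settle the dependence on $k$ and show that neither bound is tight. We first show that the paths to the terminals can be uncrossed until they merge at most $(k-1)h\binom h2$ times. Hence, fewer than $h^3k/2$ encoding nodes always suffice. A bound linear in $k$ also holds for the paths in networks with cycles.

We then give a recursive construction of acyclic networks that require $\Omega(h^{2.246}k)$ encoding nodes. The exact exponent of $h$ remains open.

## 1 Introduction

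In a multicast problem, a source holds $h$ packets and must deliver all of them to each of $k$ terminals over links of unit capacity. This requires $h$ link-disjoint paths to every terminal. The condition is also sufficient if nodes may combine the packets they receive [1, 11], and suitable linear codes can be computed efficiently [7].

A node that combines packets needs more hardware and causes more delay than one that only copies them. It is therefore natural to ask how many *encoding nodes* are needed. For $h=1$ or $k=1$, none are. For $h=2$, the worst case in acyclic networks is $k-1$ [3]. For general $h$, Langberg, Sprintson and Bruck [10] proved an upper bound of $h^3k^2$ and a lower bound of $\Omega(h^2k)$, and left the gap open. We know of no later improvement to the order of either bound.

Our algorithm resembles the uncrossing method that Bhaskar et al. [2] developed for train routing. They resolve conflicts between routes by making one route follow another, work from the sink towards the source, and control the process with a potential function. In the end, any two trains use identical or disjoint paths. We uncross the paths of different terminals, where a conflict is a place at which paths merge. Some conflicts can now be blocked, because rerouting would destroy the disjointness of one terminal's paths. We count the blocked conflicts with a new potential function, which is the dimension of a vector space.

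### 1.1 Model

A *network* is a directed multigraph $D$ with a source $s$ and terminals $t_1,\dots,t_k$, each of which can be reached from $s$ by $h$ link-disjoint paths. No link enters $s$. We call the elements of $D$ *nodes* and *links*, and write $[k]=\{1,\dots,k\}$. Except in Section 3, networks are acyclic.

The source holds $h$ packets from a finite alphabet with at least two symbols. In a *code*, each link carries one symbol. For a link leaving $s$, this symbol is a function of the packets. For any other link, it is a function of the symbols entering its tail. Every terminal must be able to recover all packets.

A node other than $s$ is an *encoding node* if the function on one of its outgoing links depends on more than one incoming link. We denote by $E(h,k)$ the maximum, over all acyclic networks, of the minimum number of encoding nodes in a code.

A *routing* consists of $h$ link-disjoint $s$-$t_j$-paths for each $j\in[k]$. Paths of different terminals may share links. Let $d(a)$ be the number of distinct links that directly precede link $a$ on some path. The number of *conflicts* of the routing is
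$$\sum_a \max\{d(a)-1,\,0\}.$$

### 1.2 Mergings of disjoint paths

Encoding is only needed where paths merge. The upper bound in [10] is obtained by passing to a minimal subnetwork, bounding the mergings for each pair of terminals, and summing over all pairs. This summation causes the factor $k^2$. For a network that becomes acyclic after deleting $B$ links, the same paper gives the bound $(2B+1)h^3k^2$.

Han [5] studied the number of mergings as a graph problem in its own right. Xu, Shang and Han [13] showed that for two terminals its worst case lies between $(h-1)^2$ and roughly $h^3/2$. Rerouting paths until no further link can be spared is common to all of these works, and our algorithm ends in the same kind of minimal configuration.

### 1.3 Contributions and overview

**Existence of routings with few conflicts.** Every acyclic network has a routing with at most $(k-1)h\binom h2$ conflicts (Theorem 1 in Section 2). Consequently, $E(h,k)=\Theta(k)$ for every fixed $h\ge2$.

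The analysis treats all terminals at once. We assign a vector to each blocked conflict and show that it lies outside the span of the vectors of the conflicts closer to the source. The vectors are built from the transfer matrices of Koetter and Médard [8]. Triangular arguments in exterior powers go back to Lovász [12] and Frankl [4]. They were applied to cuts by Kratsch and Wahlström [9] and, along a topological order, by He, Li and Wahlström [6]. Our new ingredient is to compare how two terminals react to an error injected into the network.

**Networks with cycles.** If deleting $B$ links makes the network acyclic, then $O((h+B)^2hk)$ conflicts suffice (Theorem 5 in Section 3).

**A superquadratic lower bound.** We show that $E(h,k)=\Omega(h^{\gamma}k)$ for $\gamma=\log_6 56>2.246$ (Theorem 6 in Section 4). The construction replaces each merging of a small instance by a copy of a second instance. Its base case is the quadratic bound of [13].

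## 2 Existence of routings with few conflicts

**Theorem 1 (Uncrossing theorem).** *Every acyclic network has a routing with at most $(k-1)h\binom h2$ conflicts. Such a routing can be computed in polynomial time.*

**Corollary 2.** *Over every finite field with more than $k$ elements, every acyclic network has a linear code with at most $(k-1)h\binom h2$ encoding nodes.*

The algorithm has two phases. The *uncrossing phase* computes the routing, and the *coding phase* turns it into a code. We describe both and then count the remaining conflicts.

### 2.1 The uncrossing phase

Start with an arbitrary routing, and form a digraph $G$ whose *vertices* are the links of $D$. It has an *arc* $(p,v)$ whenever $p$ directly precedes $v$ on some path. Let $S$ be the set of links leaving $s$; these vertices have in-degree zero. Let $T_j$ be the set of the $h$ last links on the paths to $t_j$.

A *linkage* for $j$ is a family of $h$ vertex-disjoint paths in $G$ from $S$ to $T_j$. A choice of one linkage for each $j$ is a routing. An arc $e$ is *essential* for $j$ if $G-e$ contains no linkage for $j$.

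We sweep through the vertices of $G$ in reverse topological order, that is, from the terminals towards the source. At vertex $v$, we examine the arcs $e$ entering $v$ one at a time:

- If every terminal that currently uses $e$ has a linkage in $G-e$, we reroute these terminals and delete $e$.
- Otherwise, we keep $e$.

Each test takes one augmenting-path search per terminal, so the phase runs in polynomial time. Since $G$ only shrinks, a kept arc stays essential.

From now on, $G$ denotes the final graph. Each of its arcs is essential for some terminal and hence used by the final routing. A vertex of in-degree $d\geq1$ therefore accounts for exactly $d-1$ conflicts.

### 2.2 The coding phase

We turn $G$ into a network $D(G)$. Each vertex $x$ becomes a link $(x^-,x^+)$, and each arc $(p,v)$ becomes a link $(p^+,v^-)$. We add links $(s,r^-)$ for $r\in S$ and $(y^+,t_j)$ for $y\in T_j$. Linkages for $j$ correspond to families of $h$ link-disjoint $s$-$t_j$-paths in $D(G)$.

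Jaggi et al. [7] showed that every acyclic network with $k$ terminals has a linear code over every finite field with more than $k$ elements. Take such a code for $D(G)$, and let each link $x$ of $D$ carry the symbol on $(x^-,x^+)$. For $x\notin S$, this symbol depends only on the symbols of the in-neighbours of $x$ in $G$. We thus obtain a code for $D$ in which every encoding node is the tail of a link with a conflict. Hence, Corollary 2 follows from Theorem 1.

### 2.3 Analysis

For the analysis only, we equip $G$ with a generic real code. Give each arc $e$ a weight $0<\alpha_e<1/|V(G)|$ and each $r\in S$ a vector $\sigma_r\in\mathbb R^h$. Choose all these numbers algebraically independent over $\mathbb Q$.

Let $w(x,y)$ be the sum, over all $x$-$y$-walks, of the product of their arc weights. The trivial walk contributes $1$. The sum converges even if $G$ has cycles. Define
$$u(y)=\sum_{r\in S}w(r,y)\,\sigma_r .$$

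For each $j$, the vectors $u(y)$ with $y\in T_j$ form a basis of $\mathbb R^h$. Indeed, their determinant is a rational function of the chosen numbers. It equals $\pm1$ if we give weight $1$ to the arcs of a linkage, weight $0$ to all other arcs, and distinct unit vectors to the starts of the linkage. By algebraic independence, it is nonzero for our choice.

For each vertex $x$, there is thus a unique linear form $g_j(x)$ on $\mathbb R^h$ with
$$g_j(x)\big(u(y)\big)=w(x,y)\qquad\text{for all }y\in T_j.$$
It describes how an error injected at $x$ changes what terminal $j$ decodes. The next lemma translates an essential arc into identities for these forms. It holds with or without cycles, and its proof is in Appendix A.

**Lemma 3.** *Let $e=(p,v)$ be essential for $j$. There are disjoint vertex sets $Z$ and $R$ with*
$$|Z|=h-1,\quad v\in R,\quad p\notin Z\cup R,\quad S\cap R=\emptyset,\quad T_j\subseteq Z\cup R,$$
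*such that $e$ is the only arc entering $R$ from outside $Z\cup R$. Moreover:*

*(a) If $x\notin R$, then $g_j(x)(u(q))=w(x,q)$ for every in-neighbour $q$ of $v$.*

*(b) We have $g_j(v)(u(y))=w(v,y)$ for all $y\in Z\cup R$, and $g_j(v)(u(p))=w(v,p)+1/\alpha_e$.*

Fix a numbering of the in-neighbours of each vertex. If $x$ has in-neighbours $q_1,\dots,q_d$, we identify its conflicts with the pairs $(x,\ell)$ for $2\le \ell\le d$. The *signature* of $(x,\ell)$ is
$$X_{x,\ell}=\big(g_1(x)-g_k(x),\ \dots,\ g_{k-1}(x)-g_k(x)\big)\otimes\big(u(q_1)\wedge u(q_\ell)\big).$$
All signatures lie in the space $\mathcal X=((\mathbb R^h)^*)^{k-1}\otimes\Lambda^2\mathbb R^h$, which has dimension $(k-1)h\binom h2$.

Our potential is the dimension of the span of the signatures at the vertices that the sweep has not yet reached, with all signatures taken in the final graph. The following lemma shows that it drops by one for each conflict the sweep leaves behind.

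**Lemma 4.** *For every conflict $(v,i)$, there is a linear form $\lambda$ on $\mathcal X$ with $\lambda(X_{v,i})\ne0$ that vanishes on the other signatures at $v$ and on all signatures at vertices preceding $v$ in the topological order.*

*Proof.* Let $p_1,\dots,p_d$ be the in-neighbours of $v$. Let $e=(p_i,v)$ be essential for $j$, and let $e'=(p_1,v)$ be essential for $j'$. Lemma 3 yields sets $Z,R$ for $e$ and $Z',R'$ for $e'$. Put $f=g_j(v)$ and $f'=g_{j'}(v)$. With the convention $\eta_k=0$, define
$$\lambda\big((\eta_1,\dots,\eta_{k-1})\otimes(a\wedge b)\big)=(\eta_j-\eta_{j'})\big(u(p_i)\big)\cdot\big(f'(a)f(b)-f'(b)f(a)\big).$$
For a vertex $x$ with in-neighbours $q_1,q_2,\dots$, the value $\lambda(X_{x,\ell})$ is the product of
$$\big(g_j(x)-g_{j'}(x)\big)\big(u(p_i)\big)\tag{1}$$
and
$$f'(u(q_1))\,f(u(q_\ell))-f'(u(q_\ell))\,f(u(q_1)).\tag{2}$$

First, let $x=v$. As $G$ is acyclic, $w(v,p_\ell)=0$ for all $\ell$. Every $p_\ell$ with $\ell\neq i$ lies in $Z\cup R$. By Lemma 3(b), $f(u(p_\ell))$ equals $1/\alpha_e$ for $\ell=i$ and $0$ otherwise. Likewise, $f'(u(p_\ell))$ equals $1/\alpha_{e'}$ for $\ell=1$ and $0$ otherwise. Hence, (1) equals $1/\alpha_e$, and (2) is nonzero exactly when $\ell=i$.

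Now let $x$ precede $v$. We distinguish three cases.

- If $x\in R$, then each in-neighbour $q$ of $x$ lies in $Z\cup R$, because $x\ne v$. Since $q$ precedes $v$, Lemma 3(b) gives $f(u(q))=w(v,q)=0$. So (2) vanishes.
- If $x\in R'$, the same argument applies to $f'$.
- If $x\notin R\cup R'$, then Lemma 3(a) gives $g_j(x)(u(p_i))=w(x,p_i)=g_{j'}(x)(u(p_i))$. So (1) vanishes. ∎

*Proof of Theorem 1.* By Lemma 4, the signatures at each vertex are linearly independent modulo the span of the signatures at the preceding vertices. All signatures together are therefore linearly independent, and the number of conflicts is at most $\dim\mathcal X$. ∎

## 3 Networks with cycles

In this section, the network may contain cycles. We allow the paths of a routing to repeat nodes, but not links.

**Theorem 5.** *If deleting $B$ links makes the network acyclic, then it has a routing with at most*
$$(k-1)\left(h\binom{h+B}{2}+B\right)$$
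*conflicts. Such a routing can be computed in polynomial time.*

For fixed $h$ and $B$, this is linear in $k$. The bound of [10] remains stronger when $B$ is large compared with $h^2k$.

Only the factor (2) in the proof of Lemma 4 relies on acyclicity. We repair it by treating the $B$ links as additional sources, which raises the dimension of the vectors in this factor to $h+B$. The complete proof is in Appendix B.

## 4 A superquadratic lower bound

We first introduce the objects used in the construction.

**Weaves.** A *weave* of order $n$ is an acyclic digraph with red and blue arcs in which the arcs of each colour form $n$ vertex-disjoint paths covering all vertices. Paths consisting of one vertex are allowed. We call the first and last vertices of these paths *starts* and *ends*.

A weave is *rigid* if, for each colour, its paths are the only family of $n$ vertex-disjoint paths from the starts to the ends of that colour. Here, competing families may use arcs of both colours. A *waist* is a set of $n$ vertices that meets every path from a start of either colour to an end of either colour. A *fan* is a weave whose red and blue starts coincide.

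**Main result and overview.** Let $\gamma=\log_6 56$.

**Theorem 6.** *For all $h,k\ge2$, we have $E(h,k)\ge\lfloor k/2\rfloor(h-1)^2$. For $h\ge6$, we also have $E(h,k)\ge\lfloor k/2\rfloor\, h^{\gamma}/126$.*

A rigid fan forces an encoding node at every vertex that is not a start. To obtain large fans, we glue a fan to its mirror image. This doubles the number of mergings and creates a waist. The waist lets the resulting weave act as a single vertex of capacity $n$, so the construction can be iterated. The following three lemmas are proved in Appendix C.

### 4.1 Building blocks

The count in the first lemma is due to Xu, Shang and Han [13]. We include a direct proof to keep the construction self-contained.

**Lemma 7.** *For every $n\ge2$, there is a rigid fan of order $n$ with $(n-1)^2$ vertices that are not starts.*

**Lemma 8.** *(a) A rigid fan of order $n$ with $c$ vertices that are not starts yields a rigid weave of order $n$ with a waist and $2c+n$ vertices.*

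*(b) A rigid weave of order $n$ with a waist and $N$ vertices yields a rigid fan of order $n$ with at least $(N-n)/2$ vertices that are not starts.*

### 4.2 Composition

**Lemma 9.** *Given rigid weaves with waists, of orders $n$ and $n'$ and with $N$ and $N'$ vertices, there is a rigid weave with a waist, of order $nn'$ and with $NN'$ vertices.*

*Proof of Theorem 6.* Suppose that there is a rigid fan of order $h$ with $c$ vertices that are not starts. Let $G$ consist of $\lfloor k/2\rfloor$ disjoint copies of it, and let $S$ be the set of all starts. Each copy provides two sets $T_j$, namely its red ends and its blue ends. Form the network $D(G)$ as in Section 2.2. If $k$ is odd, join one further terminal to $s$ by $h$ parallel links.

Consider a vertex $v\notin S$. It has one red and one blue entering arc, and by rigidity each of them is essential for some terminal. If $v^-$ were not an encoding node in some code, we could delete one of its two incoming links without affecting the code. Some terminal would then be separated from $s$ by $h-1$ links and could not recover $h$ packets. Hence, $E(h,k)\ge\lfloor k/2\rfloor\,c$. Lemma 7 now gives the first bound.

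For the second bound, Lemmas 7 and 8(a) with $n=6$ give a rigid weave of order $6$ with a waist and $56$ vertices. Choose $r\geq1$ with $6^r\le h<6^{r+1}$. Repeated application of Lemma 9 gives such a weave of order $6^r$ with $56^r$ vertices. By Lemma 8(b), there is a rigid fan of order $6^r$ with
$$c\ \ge\ \frac{56^r-6^r}{2}\ \ge\ \frac{25}{56}\cdot56^r\ >\ \frac{25}{56}\cdot\frac{h^\gamma}{56}\ >\ \frac{h^\gamma}{126}.$$
Adding $h-6^r$ isolated vertices raises its order to $h$ and preserves rigidity. ∎

## 5 Conclusion

By uncrossing the paths to the terminals and bounding the dimension spanned by the blocked conflicts, we showed that the encoding complexity of acyclic multicast is linear in the number of terminals. Together with our construction, this gives
$$\Omega(h^{2.246}k)\le E(h,k)\le O(h^3k)\qquad\text{for } h,k\ge2.$$
Some questions remain:

- What is the correct exponent of $h$? By Lemma 9, a single rigid weave of order $n$ with a waist and more than $n^\gamma$ vertices would raise the lower bound.
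- Can the number of encoding nodes per terminal grow faster in $h$ for large $k$ than for $k=2$?
- Is there a bound for networks with cycles that is linear in both $B$ and $k$?

# Appendix

## A Essential arcs – Proof of Lemma 3

By Menger's theorem, some set $Z$ of at most $h-1$ vertices meets all $S$-$T_j$-paths in $G-e$. Let $R$ be the set of vertices outside $Z$ that cannot be reached from $S\setminus Z$ in $G-e-Z$. Then $S\cap R=\emptyset$ and $T_j\subseteq Z\cup R$. Moreover, no arc other than $e$ enters $R$ from outside $Z\cup R$.

Each of the $h$ paths of a linkage meets $Z$ or uses $e$, and at most one of them uses $e$. Hence, $|Z|=h-1$ and one path avoids $Z$. This path starts outside $Z\cup R$ and ends in $R$, so it enters $R$ through $e$. Thus, $v\in R$ and $p\notin Z\cup R$.

Put $C=Z\cup\{p\}$. For $z\in C$ and $y\in Z\cup R$, let $\rho(z,y)$ be the total weight of the $z$-$y$-walks in which every vertex after the first lies in $R$. Splitting a walk at its last vertex outside $R$ gives
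$$w(x,y)=\sum_{z\in C}w(x,z)\,\rho(z,y)\qquad\text{for }x\notin R,\ y\in Z\cup R.\tag{3}$$
For walks starting at $v$, we must also count those that stay in $R$. Since $e$ is the only arc from $p$ into $R$, their total weight is $\rho(p,y)/\alpha_e$. Therefore,
$$w(v,y)=\frac{\rho(p,y)}{\alpha_e}+\sum_{z\in C}w(v,z)\,\rho(z,y)\qquad\text{for }y\in Z\cup R.\tag{4}$$

Applying (3) to the vertices of $S$ yields
$$u(y)=\sum_{z\in C}\rho(z,y)\,u(z)\qquad\text{for }y\in Z\cup R.\tag{5}$$
The vectors $u(y)$ with $y\in T_j$ form a basis, and $|C|=h$. By (5), the vectors $u(z)$ with $z\in C$ form a basis as well.

For (a), let $x\notin R$, and define a linear form $\eta$ by $\eta(u(z))=w(x,z)$ for $z\in C$. By (3) and (5), we have $\eta(u(y))=w(x,y)$ for all $y\in Z\cup R$. This set contains $T_j$, so $\eta=g_j(x)$. The claim follows because all in-neighbours of $v$ lie in $C\cup R$.

For (b), define $\eta$ by $\eta(u(z))=w(v,z)$ for $z\in Z$ and $\eta(u(p))=w(v,p)+1/\alpha_e$. By (4) and (5), we have $\eta(u(y))=w(v,y)$ for all $y\in Z\cup R$. Hence, $\eta=g_j(v)$. ∎

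## B Networks with cycles – Proof of Theorem 5

Run the uncrossing phase with the vertices in any order, and define $w$, $u$ and $g_j$ as before. Let $F$ be a set of at most $B$ vertices such that $G-F$ is acyclic. We may assume $F\cap S=\emptyset$.

The arcs entering one vertex are essential for distinct terminals. Hence, the vertices of $F$ account for at most $(k-1)B$ conflicts, and it remains to count the conflicts outside $F$.

Let $G^0$ be the acyclic graph obtained by deleting the arcs that enter $F$, and fix a topological order of $G^0$. Define vectors $\tilde u(y)\in\mathbb R^h\oplus\mathbb R^F$ as follows. For $y\in S$, let $\tilde u(y)=(\sigma_y,0)$. For $y\in F$, let $\tilde u(y)$ be the unit vector of $y$. For all other vertices, let $\tilde u(y)=\sum_{(q,y)}\alpha_{(q,y)}\tilde u(q)$.

**Claim.** *Let $e=(p,v)$ with $v\notin F$ be essential for $j$, and let $Z,R$ be as in Lemma 3. There is a linear form $\varphi$ with $\varphi(\tilde u(p))=1$ and $\varphi(\tilde u(y))=0$ for every $y\in Z\cup R$ that precedes $v$.*

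*Proof.* Let $W$ be the span of the vectors $\tilde u(y)$ with $y\in Z\cup(F\cap R)$. A vertex of $R\setminus F$ that precedes $v$ is not in $S$, and its in-neighbours lie in $Z\cup R$ and precede it. By induction, $\tilde u(y)\in W$ for every $y\in Z\cup R$ that precedes $v$. It therefore suffices to show that $\tilde u(p)\notin W$.

In a linkage for $j$, exactly $h-1$ paths contain one vertex of $Z$ each, and the remaining path uses $e$. Cut the paths off at these vertices and at $p$, respectively. The resulting paths avoid $R$. If such a path meets $F$, keep only its part from its last vertex in $F$ onwards. We obtain $h$ disjoint paths in $G^0$ from $S\cup(F\setminus R)$ to $Z\cup\{p\}$.

Give weight $1$ to the arcs of these paths, weight $0$ to all other arcs, and distinct unit vectors to their starts in $S$. Then the vectors $\tilde u(y)$ with $y\in Z\cup\{p\}\cup(F\cap R)$ are distinct unit vectors. Hence, a maximal minor of their matrix is a nonzero polynomial, and they are linearly independent for our generic choice. ∎

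For conflicts outside $F$, replace $u(q_1)\wedge u(q_\ell)$ by $\tilde u(q_1)\wedge\tilde u(q_\ell)$ in the signature. The signatures then lie in a space of dimension at most $(k-1)h\binom{h+B}2$.

We repeat the proof of Lemma 4 for $v,x\notin F$. In the definition of $\lambda$, we replace $f$ and $f'$ by the forms $\varphi$ and $\varphi'$ that the claim provides for $e$ and $e'$. Accordingly, (2) is evaluated on the vectors $\tilde u$, while (1) is unchanged. Note that the in-neighbours of a vertex outside $F$ precede it.

For $x=v$, Lemma 3(b) shows that (1) equals $\big(w(v,p_i)+1/\alpha_e\big)-w(v,p_i)\neq0$. By the claim, (2) equals $1$ for $\ell=i$ and $0$ otherwise.

Now let $x$ precede $v$. If $x\in R\cup R'$, then (2) vanishes by the claim. Otherwise, (1) vanishes by Lemma 3(a). The signatures are thus linearly independent, which proves the theorem. ∎

## C The lower bound – missing proofs

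### C.1 Proof of Lemma 7

We use the following criterion, which applies equally with the colours exchanged.

**Claim.** *Let $\pi$ map the vertices of a weave to a totally ordered set and increase strictly along red paths. Suppose that whenever a vertex has both a red and a blue successor, $\pi$ is strictly smaller at the blue one. Then the red paths are the only family of disjoint paths joining all red starts to the red ends.*

*Proof.* Any other such family $\mathcal P$ uses a blue arc. Choose a blue arc $(p,v)$ of $\mathcal P$ that maximises $\pi(v)$. Every red end is the last vertex of a path in $\mathcal P$, so $p$ has a red successor $p^*$, and $\pi(p^*)>\pi(v)$.

Follow the red path from $p^*$ to the first vertex $x$ that lies on $\mathcal P$, possibly $p^*$ itself. Such a vertex exists because the red end lies on $\mathcal P$. The vertex $x$ is not a red start, and the red arc entering it is not used by $\mathcal P$. Hence, $\mathcal P$ enters $x$ through a blue arc. But $\pi(x)\ge\pi(p^*)>\pi(v)$, a contradiction. ∎

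Let $m=n-1$. Our fan has starts $a_0,\dots,a_m$ and further vertices $v_{i,j}$ for $i,j\in[m]$. The red paths are the single vertex $a_m$ and, for $i\in[m]$,
$$a_{i-1},\quad v_{i,m},v_{i,m-1},\dots,v_{i,m+2-i},\quad v_{i,1},v_{i,2},\dots,v_{i,m+1-i}.$$
The blue paths are the single vertex $a_0$ and, for $j\in[m]$,
$$a_j,\quad v_{1,j},v_{2,j},\dots,v_{m+1-j,j},\quad v_{m,j},v_{m-1,j},\dots,v_{m+2-j,j}.$$
The descending parts are empty for $i=1$ and $j=1$, respectively.

The graph is acyclic. A topological order lists the starts and then, for $\ell=1,\dots,m$, the vertices $v_{\ell,1},\dots,v_{\ell,m+1-\ell}$ followed by $v_{m,m+1-\ell},\dots,v_{\ell+1,m+1-\ell}$.

The vertices with successors of both colours are the following.

| vertex | red successor | blue successor |
|---|---|---|
| $a_j$ with $1\le j\le m-1$ | $v_{j+1,m}$ | $v_{1,j}$ |
| $v_{i,j}$ with $i+j\le m$ | $v_{i,j+1}$ | $v_{i+1,j}$ |
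| $v_{i,j}$ with $i+j\ge m+3$ | $v_{i,j-1}$ | $v_{i-1,j}$ |

We define two maps that take a smallest value on the starts and lexicographically ordered pairs elsewhere:
$$\pi_{\rm red}(v_{i,j})=\begin{cases}(2(i+j),\ j)&\text{if } i+j\le m+1,\\(2i+1,\ -j)&\text{otherwise,}\end{cases}$$
$$\pi_{\rm blue}(v_{i,j})=\begin{cases}(-2(m+j)-1,\ i)&\text{if } i+j\le m+1,\\(-2(i+j),\ j)&\text{otherwise.}\end{cases}$$
Each map increases strictly along the paths of its colour.

Under $\pi_{\rm red}$, the blue successor is smaller than the red one in all three rows of the table:
$$(2j+2,\,j)<(2j+3,\,-m),$$
$$(2(i+j+1),\,j)<(2(i+j+1),\,j+1),$$
$$(2i-1,\,-j)<(2i+1,\,1-j).$$
Under $\pi_{\rm blue}$, the red successor is smaller than the blue one in all three rows:
$$(-2(m+j)-2,\,m)<(-2(m+j)-1,\,1),$$
$$(-2(m+j)-3,\,i)<(-2(m+j)-1,\,i+1),$$
$$(-2(i+j-1),\,j-1)<(-2(i+j-1),\,j).$$
By the claim, the fan is rigid. ∎

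### C.2 Proof of Lemma 8

Reversing all arcs of a weave preserves rigidity.

(a) Take the fan and a reversed copy, and identify corresponding starts. The result is a weave with $2c+n$ vertices in which the $n$ identified vertices form a waist. In any family of $n$ disjoint paths from the starts to the ends of one colour, each path contains exactly one waist vertex. The family thus splits into one family in each half, and both are unique.

(b) Each red and each blue path contains exactly one vertex of the waist $Y$. Suppose that a vertex $x\notin Y$ comes before $Y$ on its path of one colour and after $Y$ on its path of the other. Following the first path up to $x$ and the second path from there leads from a start to an end while avoiding $Y$, which is impossible.

So the remaining $N-n$ vertices split into those before $Y$ and those after $Y$. After reversing the weave if necessary, at least half of them come after $Y$. The parts of the paths from $Y$ onwards then form a fan with starts $Y$. This fan is rigid, because a competing family in it could be extended by the initial parts of the paths of the same colour. ∎

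### C.3 Proof of Lemma 9

Call the weave of order $n$ *outer* and the weave of order $n'$ *inner*. Number the inner paths of each colour from $1$ to $n'$. Replace every outer vertex by a copy of the inner weave. For every red outer arc $(p,v)$ and every $i\in[n']$, add a red arc from the end of the $i$-th red path in the copy of $p$ to the start of the $i$-th red path in the copy of $v$. Proceed in the same way for blue arcs. The result is a weave of order $nn'$ with $NN'$ vertices.

Any path from a start to an end of the new weave projects to a path from an outer start to an outer end. In each copy it visits, it runs from an inner start to an inner end, and so it meets the inner waist. Hence, the inner waists in the copies of the outer waist vertices form a waist of size $nn'$.

Now let $\mathcal P$ be a family of $nn'$ disjoint paths from the red starts to the red ends. Because of the inner waists, each copy is visited by at most $n'$ of these paths. Giving each projected path the value $1/n'$ therefore yields a flow in the outer weave with unit vertex capacities, unit supply at each red start and unit demand at each red end.

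By flow integrality, this flow is a convex combination of families of $n$ disjoint paths. Since the outer weave is rigid, the flow consists of the outer red paths, each with value $1$. Thus, $\mathcal P$ uses only red arcs between copies, and in every copy it joins all inner red starts to the inner red ends. Since the inner weave is rigid, $\mathcal P$ consists of the red paths. The same argument applies to blue. ∎
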